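\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\scrW}{\mathscr{W}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\eE}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\qQ}{\mathbb{Q}}
\newcommand{\tr}{\mathrm{tr}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
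\numberwithin{equation}{section}

\begin{document}

\title{The Reliability Function of \\ Degraded Broadcast Channels at High Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that serves two receivers must divide reliability between them, just as it divides rate. Superposition codes give achievable pairs of error exponents for this problem. We prove a matching converse, valid for arbitrary codes. For strictly degraded discrete memoryless channels, and for the scalar Gaussian broadcast channel with unequal noise variances, we determine all achievable pairs of exponents near every Pareto-optimal point of the capacity region at which both rates are positive.

In the discrete case the answer is the 1980 bound of K\"orner and Sgarro. It extends to compound classes, with a separate exponent prescribed for each channel in the class. Following Moulin's Neyman-Pearson treatment of erasure decoding, we express the prescribed exponents through least weighting functions. We then extract from any given code one auxiliary random variable that controls all these functions at once. In the Gaussian case, spherical clouds with orthogonal spherical satellites are optimal.
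\end{abstract}

\section{Introduction}

The capacity region of the degraded broadcast channel has been known since the 1970s \cite{Cover72,Bergmans74,Gallager74}. It is achieved by superposition coding. For a single receiver, the next question after capacity also has a classical answer: at high rates, the best error exponent is the sphere-packing exponent \cite{Shannon59,CK}. For two receivers there is a region of exponent pairs, and its determination has remained open.

Achievable pairs were given by Gallager \cite{Gallager74} and by K\"orner and Sgarro \cite{KS80}, whose codes are universal. Kaspi and Merhav \cite{KM11} refined the analysis of superposition ensembles, and Averbuch and Merhav \cite{AM18} found exact random-coding exponents under optimal decoding. These results do not limit what other codes can do. Weng, Pradhan and Anastasopoulos \cite{WPA08} formulated the exponent region for Gaussian channels and derived inner and outer bounds; see \cite{HHH08} for discrete channels. Further converses concern rates outside the capacity region \cite{Oohama15} or the order of the second term in the rate \cite{LHV20}. To our knowledge, the exponent region at two positive rates has not been determined even for the binary symmetric or the Gaussian broadcast channel.

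Our discrete results can be phrased using an idea of Moulin \cite{Moulin} from single-user erasure decoding. He prescribes an exponent for each channel in a class and asks which functions of the empirical mutual information meet the prescription. The feasible functions have a pointwise least element, which is a reflected sphere-packing exponent. A requirement on a whole class of channels thus becomes a comparison of two functions. In \cite{Moulin} this is used to choose the best decoder in a given family. Here we use it to restate the achievability condition for a superposition code.

We have two aims. The first is to show that every broadcast code determines one superposition ensemble whose least weighting functions are small enough for maximum mutual information (MMI) decoding. This gives the exact exponents at high rates, for known and for unknown discrete channels. The second is to obtain the exact exponents of the Gaussian channel, which requires an additional argument.

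Sec.~\ref{sec:problem} states the problem and Sec.~\ref{sec:weighting} introduces the weighting functions. The converse is in Sec.~\ref{sec:converse}. The main results are Prop.~\ref{prop:main} and Corollary~\ref{cor:known} in Sec.~\ref{sec:optimal}, and Prop.~\ref{prop:gauss} in Sec.~\ref{sec:gauss}. Sec.~\ref{sec:discussion} describes what is left open. The longer proofs are collected in the appendices.

\subsection{Notation}

Logarithms are natural and $|t|^+=\max(t,0)$. Alphabets are finite, except in Sec.~\ref{sec:gauss}. Channels are stochastic matrices, so $WT$ is the channel $W$ followed by the channel $T$. The relation $F\preceq G$ means that $F(t)\le G(t)$ on the domain of $F$. We use the method of types as in \cite{CK}; for example, $I(\bu;\by)$ is the mutual information of the joint type of two sequences.

Let $P$ be a probability mass function (p.m.f.) on $\calU\times\calX$. A {\em test channel} is a conditional p.m.f. $V(y|u,x)$, and $V_u$ is the channel $V(\cdot|u,\cdot)$ from $\calX$ to $\calY$. For a channel $W$ from $\calX$ to $\calY$, put
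\[ D(V\|W|P)=\sum_{u,x,y}P(u,x)V(y|u,x)\ln\frac{V(y|u,x)}{W(y|x)} . \]
When $(U,X,Y)$ has the joint law $P(u,x)V(y|u,x)$, we write $V_Y$ for the law of $Y$, $V_{Y|U}$ for its conditional law given $U$, and
\[ I_1(P,V)=I(X;Y|U),\qquad I_2(P,V)=I(U;Y),\qquad I_{12}(P,V)=I(U,X;Y). \]
The index $k\in\{1,2\}$ refers to a receiver, and $j\in\{1,2,12\}$ to one of these three informations.

\section{Error Exponents for Two Receivers}
\label{sec:problem}

\subsection{Codes and Targets}

A code of length $n$ maps independent, uniformly distributed messages $M_1$ and $M_2$ to a word in $\calX^n$. There is no feedback. Receiver $k$ observes the word through a memoryless channel from a class $\scrW_k$, with output alphabet $\calY_k$. Receiver~2 estimates $M_2$ and receiver~1 estimates $(M_1,M_2)$. We also consider the {\em private-message} variant, in which receiver~1 estimates only $M_1$. The encoder and decoders may depend on the classes but not on the channels in use. Known channels correspond to singleton classes. Throughout, all transition probabilities in both classes are at least some $w\in(0,1/2]$.

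A {\em target} $\alpha=(\alpha_1,\alpha_2)$ is a pair of functions $\alpha_k:\scrW_k\to(0,\infty)$. Let $P_{e,k}(W)$ be the average error probability of receiver $k$ when its channel is $W$. The pair $(R_1,R_2)$ is achievable for $\alpha$ if there are codes of lengths $n\to\infty$, with at least $e^{nR_k}$ values of $M_k$, such that
\[ \liminf_{n\to\infty}-\frac1n\ln P_{e,k}(W)\ge\alpha_k(W),\qquad W\in\scrW_k,\quad k=1,2 . \]
The closure of the set of achievable pairs is denoted by $\calC(\alpha)$. Knowing $\calC(\alpha)$ for all $\alpha$ solves the Neyman-Pearson problem of maximizing one receiver's exponent under a constraint on the other's. We set $R_{12}=R_1+R_2$, $\scrW_{12}=\scrW_1$ and $\alpha_{12}=\alpha_1$.

\subsection{Converses by Change of Measure}

The standard converse replaces the true channels by a pair of test channels whose capacity region excludes $(R_1,R_2)$. The auxiliary variable $U$ is then identified from the outputs of the test channels, as in \cite{Gallager74}.

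This differs from the random-coding bound in two ways. The auxiliary is chosen after the test channels, so it may change with them. Also, the test channels cannot depend on it, whereas the dominant error events of a superposition code involve noise that is correlated with the cloud center. Kelly and Wagner \cite{KW12} met a similar difficulty in source coding with side information. Sec.~\ref{sec:converse} removes both differences.

\section{Superposition Codes and Weighting Functions}
\label{sec:weighting}
\subsection{Decoding Rule and Error Exponents}

Fix $P$ and joint types $P_n\to P$. Draw the cloud centers $\bu(m_2)$ independently and uniformly from the type class of the $U$-marginal of $P_n$. Given these, draw the codewords $\bx(m_1,m_2)$ independently and uniformly among the words whose joint type with $\bu(m_2)$ is $P_n$. Receiver~2 maximizes $I(\bu;\by)$ and receiver~1 maximizes $I(\bu,\bx;\by)$.

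For a nondecreasing {\em weighting function} $F$ on $[-R_j,\infty)$, define
\begin{equation}
 E_{F,j}(P,W)=\inf_V\,\bigl[D(V\|W|P)+F(I_j(P,V)-R_j)\bigr].
\label{eq:EF}
\end{equation}

\begin{proposition}[K\"orner and Sgarro \cite{KS80}]
Let $F(t)=|t|^+$. If $E_{F,j}(P,W)\ge\alpha_j(W)$ for all $j$ and all $W\in\scrW_j$, then $(R_1,R_2)\in\calC(\alpha)$.
\label{prop:KS}
\end{proposition}
{\em Proof.} We recall the argument. Condition on the joint type $P_nV$ of the transmitted pair and the output. By type counting and the union bound, some competitor scores at least as well with probability at most $\exp\{-n|I_j-R_j|^++o(n)\}$. Here $j=2$ for a wrong cloud at receiver~2. At receiver~1, $j=1$ for a wrong codeword in the right cloud, and $j=12$ for a codeword in another cloud. These bounds do not involve $W$, and the number of types is polynomial. By Markov's inequality, one codebook satisfies all of them up to a polynomial factor. Under $W$, the type has probability at most $\exp\{-nD(V\|W|P_n)\}$. Summing over types proves the claim. \hfill$\Box$

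\subsection{The Least Weighting Function}

The sphere-packing exponents of the ensemble are
\[ E_{sp,j}(R,P,W)=\min_{V:\,I_j(P,V)\le R}D(V\|W|P),\qquad R\ge0 . \]
As in \cite{Moulin}, put
\begin{equation}
 F_j^*(t)=\sup_{W\in\scrW_j}\,\bigl[\alpha_j(W)-E_{sp,j}(R_j+t,P,W)\bigr],\qquad t\ge-R_j .
\label{eq:Fstar}
\end{equation}

\begin{lemma}
For nondecreasing $F$, we have $E_{F,j}(P,W)\ge\alpha_j(W)$ for all $W\in\scrW_j$ if and only if $F_j^*\preceq F$.
\label{lem:least}
\end{lemma}
{\em Proof.} Substituting the minimizer of $E_{sp,j}(R_j+t,P,W)$ into (\ref{eq:EF}) gives $E_{F,j}\le E_{sp,j}(R_j+t,P,W)+F(t)$. This proves necessity. If $F_j^*\preceq F$, then every $V$ satisfies
\[ D(V\|W|P)\ge E_{sp,j}(I_j,P,W)\ge\alpha_j(W)-F(I_j-R_j). \]
This proves sufficiency. \hfill$\Box$

Superposition coding therefore meets the target whenever some $P$ satisfies $F_j^*\preceq|\cdot|^+$ for all three $j$. The next two sections produce such a $P$ from any code that meets the target.

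\section{A Sphere-Packing Bound for Arbitrary Codes}
\label{sec:converse}
Fix any channel $S$ from $\calX$ to a finite set $\calZ$. It plays the part of a fictitious third receiver. A test channel $V$ with strictly positive entries is called
\begin{itemize}
\item {\em $1$-admissible} if for every $u$ there is a channel $T_u$ with $V_uT_u=S$;
\item {\em $2$-admissible} if for every $u$ there is a channel $T_u$ with $V_u=ST_u$;
\item {\em $12$-admissible} without further conditions.
\end{itemize}

\begin{proposition}
Let $(R_1,R_2)$ be achievable for $\alpha$ and let $\epsilon>0$. There are a finite set $\calU$, depending only on $|\calZ|$ and $\epsilon$, and a p.m.f. $P$ on $\calU\times\calX$ with the following property. For every $j$, every $W\in\scrW_j$ and every $j$-admissible $V$,
\begin{equation}
 D(V\|W|P)<\alpha_j(W)\quad\Longrightarrow\quad I_j(P,V)\ge R_j-\epsilon .
\label{eq:converse}
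\end{equation}
In the private-message variant the same holds for $j=1,2$.
\label{prop:converse}
\end{proposition}
{\em Proof}: see Appendix~\ref{app:converse}.

The proposition holds at all rates and assumes no relation between the two classes. The idea is to pass the codeword through $S$, with output $Z^n$, and to let $U_i$ be a quantized version of the conditional law of $Z_i$ given $(M_2,Z^{i-1})$. At time $i$ we apply the test channel $V_{U_i}$. Admissibility lets us couple its output to $Z_i$ without changing the law of $Z^n$. Hence the law of $U^n$ is fixed before $W$ and $V$ are chosen, and yet $V$ may depend on $U$.

A channel placed between two classes was used by Weingarten {\em et al.} \cite{WLSSV09} to find the capacity region of a compound broadcast channel. Auxiliary receivers are studied in general by Gohari and Nair \cite{GN22}. Changes of measure that depend on the past appear in feedback converses \cite{Nak19} and in isoperimetry \cite{Yu24}. Prop.~\ref{prop:converse} combines these two devices.

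\section{Optimality of Superposition Coding}
\label{sec:optimal}
Say that a channel $W'$ is {\em $\delta$-close} to $W$ if $|\ln(W'(y|x)/W(y|x))|\le\delta$ for all $x,y$. The classes are {\em separated} if there are $S$ and $\delta>0$ such that
\begin{itemize}
\item every $W'$ that is $\delta$-close to a member of $\scrW_1$ satisfies $W'T=S$ for some channel $T$;
\item every $W'$ that is $\delta$-close to a member of $\scrW_2$ satisfies $W'=ST$ for some channel $T$.
\end{itemize}
For example, take binary symmetric channels whose crossover probabilities range over $[p,p']$ for receiver~1 and over $[q,q']$ for receiver~2, where $0<p\le p'<q\le q'\le1/2$. These classes are separated by the binary symmetric channel with crossover probability $(p'+q)/2$.

For separated classes, define the constants
\begin{equation}
 \rho_0=\min\Bigl\{\frac14,\ \frac{\delta}{4\ln(1/w)}\Bigr\},\qquad \kappa=\frac{\rho_0^2\,w^3}{64},
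\label{eq:kappa}
\end{equation}
and the rates
\begin{equation}
 r_j(P)=\inf_{W\in\scrW_j}\ \min_{V:\,D(V\|W|P)\le\alpha_j(W)}I_j(P,V).
\label{eq:rj}
\end{equation}

\begin{lemma}
Let the classes be separated, fix $P$ and $j$, and assume $\sup_W\alpha_j(W)<\kappa R_j$. The following are equivalent.\\
(i) For all $W\in\scrW_j$ and all $j$-admissible $V$, the inequality $D(V\|W|P)<\alpha_j(W)$ implies $I_j(P,V)\ge R_j$.\\
(ii) $F_j^*(t)\le\rho_0|t|^+$ for all $t\ge-R_j$.\\
(iii) $R_j\le r_j(P)$.
\label{lem:equiv}
\end{lemma}
{\em Proof}: see Appendix~\ref{app:equiv}.

\begin{proposition}
Let the classes be separated. Among the rate pairs that satisfy
\begin{equation}
 \sup_{W\in\scrW_k}\alpha_k(W)<\kappa R_k,\qquad k=1,2,
\label{eq:cone}
\end{equation}
the region $\calC(\alpha)$ coincides with the closure of
\begin{equation}
 \bigcup_P\ \bigl\{(R_1,R_2):\ R_1\le r_1(P),\ \ R_2\le r_2(P),\ \ R_1+R_2\le r_{12}(P)\bigr\},
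\label{eq:region}
\end{equation}
where the union is over all finite $\calU$ and all p.m.f.'s $P$ on $\calU\times\calX$.
\label{prop:main}
\end{proposition}
{\em Proof.} Condition (\ref{eq:cone}) is open, and it implies the corresponding condition for $j=12$. If a pair lies in (\ref{eq:region}), Lemma~\ref{lem:equiv} gives $F_j^*\preceq|\cdot|^+$ for all $j$. The pair is then in $\calC(\alpha)$ by Lemma~\ref{lem:least} and Prop.~\ref{prop:KS}.

Conversely, let the pair be achievable and let $\epsilon$ be small. Prop.~\ref{prop:converse} gives one $P$ for which statement (i) of Lemma~\ref{lem:equiv} holds for all $j$ at the rates $(R_1-\epsilon,R_2-\epsilon)$. By (iii), these rates lie in (\ref{eq:region}). Let $\epsilon\to0$. \hfill$\Box$

Condition (\ref{eq:cone}) takes the place of the requirement that the rate exceed the critical rate. For known channels it holds automatically near the boundary of the capacity region, as we now show.

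Call $(W_1,W_2)$ {\em strictly degraded} if the rows of $W_1$ are linearly independent and $W_2=W_1T$ for a channel $T$ with strictly positive entries. Every binary symmetric pair with crossover probabilities $0<p_1<p_2<1/2$ has this property.

\begin{corollary}
Let $(W_1,W_2)$ be strictly degraded, and let $(R_1^0,R_2^0)$ be a Pareto-optimal point of its capacity region with both coordinates positive. This point has an open neighborhood $\calN$ such that, for all $\alpha_1,\alpha_2>0$, the region $\calC(\alpha)$ coincides within $\calN$ with the closure of
\begin{equation}
 \bigcup_{P:\ |\calU|\le|\calY_2|+2}\bigl\{(R_1,R_2):\ R_1\le r_1(P),\ \ R_2\le r_2(P)\bigr\}.
\label{eq:known}
\end{equation}
The same holds in the private-message variant.
\label{cor:known}
\end{corollary}
{\em Proof}: see Appendix~\ref{app:known}.

The corollary places no restriction on the exponents. At these rates it gives the entire tradeoff between the receivers, and it shows that the universal codes of \cite{KS80} attain every point of that tradeoff.

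\section{Gaussian Broadcast Channel}
\label{sec:gauss}
Now let receiver $k$ observe the codeword in additive white Gaussian noise of variance $N_k$, where $0<N_1<N_2$. Every codeword has energy at most $n\Omega$. The region $\calC(\alpha)$ is defined as before. The boundary of the capacity region \cite{Bergmans74} is parameterized by the satellite power $s\in[0,\Omega]$:
\[ c_1(s)=\frac12\ln\frac{s+N_1}{N_1},\qquad c_2(s)=\frac12\ln\frac{\Omega+N_2}{s+N_2}. \]

A test channel with parameters $\theta=(a,b,v)$, $v>0$, multiplies the satellite by $a$, multiplies the cloud center by $b$, and adds noise of variance $v$. Its output power, divergence and informations are
\begin{align*}
 \omega(\theta,s)&=b^2(\Omega-s)+a^2s+v,\\
 d_k(\theta,s)&=\frac{(1-a)^2s+(1-b)^2(\Omega-s)+v}{2N_k}-\frac12\ln\frac{v}{N_k}-\frac12,\\
 I_1(\theta,s)&=\frac12\ln\frac{a^2s+v}{v},\qquad I_2(\theta,s)=\frac12\ln\frac{\omega(\theta,s)}{a^2s+v}.
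\end{align*}
The counterpart of (\ref{eq:rj}) is
\begin{equation}
 r_k(s,\alpha_k)=\min\{I_k(\theta,s):\ d_k(\theta,s)\le\alpha_k\}.
\label{eq:rG}
\end{equation}

\begin{proposition}
Let $0<s_0<\Omega$. The point $(c_1(s_0),c_2(s_0))$ has an open neighborhood $\calN$ such that, for all $(R_1,R_2)\in\calN$ and all $\alpha_1,\alpha_2>0$, we have $(R_1,R_2)\in\calC(\alpha)$ if and only if
\begin{equation}
 R_1\le r_1(s,\alpha_1)\quad\mbox{and}\quad R_2\le r_2(s,\alpha_2)\quad\mbox{for some } s\in[0,\Omega].
\label{eq:gauss}
\end{equation}
The same holds in the private-message variant.
\label{prop:gauss}
\end{proposition}
{\em Proof}: see Appendices~\ref{app:gauss} and~\ref{app:clt}.

The converse again uses a fictitious receiver between the real ones. The new difficulty is that the divergence of a test channel depends on the conditional {\em variance} of the input, while the rates depend on conditional {\em entropies}. The entropy power inequality does not bound the former by the latter. We therefore read the codeword in a random orthonormal basis. This leaves the channel unchanged and makes the conditional law of a typical coordinate nearly Gaussian. The phenomenon goes back to Diaconis and Freedman \cite{DF84}, and Reeves and Pfister \cite{RP19} applied it to posterior distributions in compressed sensing.

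{\bf Shape of the tradeoff.} Expanding (\ref{eq:rG}) gives $r_k(s,\alpha_k)=c_k(s)-\sigma_k(s)\sqrt{2\alpha_k}+O(\alpha_k)$, where
\[ \sigma_1^2(s)=\frac{s(s+2N_1)}{2(s+N_1)^2},\qquad
 \sigma_2^2(s)=\frac{N_2(\Omega-s)}{(\Omega+N_2)^2}\left[1+\frac{(\Omega-s)(2s+N_2)}{2(s+N_2)^2}\right]. \]
Let $R_k=c_k(s_0)-\Delta$ for $k=1,2$, and put $\mu_0=(s_0+N_2)/(s_0+N_1)$. The function $c_1+\mu_0c_2$ is stationary at $s_0$. Hence, as $\Delta\downarrow0$, the optimal exponent pairs satisfy
\[ \sigma_1(s_0)\sqrt{2\alpha_1}+\mu_0\,\sigma_2(s_0)\sqrt{2\alpha_2}=(1+\mu_0)\Delta+O(\Delta^2). \]
The variances $\sigma_k^2$ are those of the orthogonal superposition ensemble, which is used for second-order achievability in \cite{TSSD23}.

\section{Discussion}
\label{sec:discussion}
At high rates, two-layer superposition with fixed joint composition is optimal for error exponents on the channels considered here. Additional layers, algebraic structure and better decoders bring no gain. In the discrete case one auxiliary variable serves all channels and all test channels. This is why the target may vary arbitrarily over a compound class, as it does under the relative minimax criterion of \cite{Moulin}.

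The results do not cover all rates. The constant $\kappa$ in (\ref{eq:kappa}) is conservative, and we have not estimated the neighborhood in Prop.~\ref{prop:gauss}. At low rates the reliability function is unknown even for one receiver. We also have no exact result for discrete channels that are degraded but not strictly degraded, although Prop.~\ref{prop:converse} remains an outer bound when the transition probabilities are positive. Finally, the coupling does not extend directly to three receivers. The test channel of the middle receiver would depend on an auxiliary variable that is unknown to the fictitious receiver below it.

\appendix

\section{Proof of Proposition~\ref{prop:converse}}
\label{app:converse}
{\bf The auxiliary variable.} Let $L=\lceil|\calZ|/\epsilon\rceil$. To each p.m.f. $\zeta$ on $\calZ$ assign the p.m.f. $q(\zeta)$ proportional to $\lfloor L\zeta(z)\rfloor+1$. The range $\calU$ of $q$ is a finite set of strictly positive p.m.f.'s, and
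\begin{equation}
 \zeta(z)\le(1+|\calZ|/L)\,q(\zeta)(z)\le e^{\epsilon}\,q(\zeta)(z).
\label{eq:net}
\end{equation}
Send the codeword $X^n$ through $S$ to obtain $Z^n$. Let $\zeta_i$ be the conditional law of $Z_i$ given $(M_2,Z^{i-1})$, defined arbitrarily on histories of probability zero, and put $U_i=q(\zeta_i)$. From now on $\zeta_i$ and $U_i$ are regarded as fixed functions of $(M_2,Z^{i-1})$.

Let $P_n$ be the most probable joint type of $(U^n,X^n)$. Its probability is at least $(n+1)^{-|\calU||\calX|}$. Pass to a subsequence along which $P_n\to P$. No choice made so far involves $j$, $W$ or $V$.

{\bf Coupling.} Fix $j$, $W\in\scrW_j$ and a $j$-admissible $V$ with $D(V\|W|P)<\alpha_j(W)$. Define
\[ \Lambda(y,z|u,x)=\begin{cases}
 V(y|u,x)\,T_u(z|y), & j=1,\\
 V(y|u,x)\,S(z|x), & j=12,\\
 S(z|x)\,T_u(y|z), & j=2.\end{cases} \]
In each case the marginals are $V(\cdot|u,x)$ and $S(\cdot|x)$. Let $\pP$ be the law under which the messages are uniform and, given the messages and the past, $(Y_i,Z_i)$ is drawn from $\Lambda(\cdot,\cdot|U_i,X_i)$. Under $\pP$ the variables $(M_1,M_2,Z^n)$ have their original law.

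Let $\calG$ be the event that $(U^n,X^n)$ has type $P_n$ and that each entry of the type of $(U^n,X^n,Y^n)$ is within $n^{-1/4}$ of $P_n(u,x)V(y|u,x)$. For each $(u,x,y)$, the terms
\[ 1\{U_i=u,X_i=x\}\bigl(1\{Y_i=y\}-V(y|u,x)\bigr) \]
are martingale differences bounded by one. Azuma's inequality gives
\[ \pP(\calG)\ge(n+1)^{-|\calU||\calX|}-2|\calU||\calX||\calY|\,e^{-\sqrt n/2}. \]

{\bf Change of measure.} Define $\pP'$ in the same way as $\pP$, with $\Lambda$ replaced by $W(y|x)\Lambda(y,z|u,x)/V(y|u,x)$. Under $\pP'$, the sequence $Y^n$ is the output of the memoryless channel $W$. On $\calG$,
\[ \frac{d\pP}{d\pP'}=\prod_{i=1}^n\frac{V(Y_i|U_i,X_i)}{W(Y_i|X_i)}=e^{nD(V\|W|P)+o(n)}. \]
Apply the relevant decoder to $Y^n$. Let $\calE$ be the event that it errs on $M_1$, $(M_1,M_2)$ or $M_2$, for $j=1$, $12$ or $2$ respectively. Since $\pP'(\calE)\le e^{-n\alpha_j(W)+o(n)}$, the probability $\pP(\calG\cap\calE)$ is exponentially small. Therefore
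\begin{equation}
 \pP(\calG\cap\calE^c)\ge e^{-o(n)}.
\label{eq:correct}
\end{equation}

{\bf Information bounds.} In each case we construct a law $\qQ$ with uniform messages and $\qQ(\calE^c)\le e^{-nR_j}$. The laws $V_Y$ and $V_{Y|U}$ are computed from $P$, and we take $V_{Y|U}(\cdot|u)$ uniform if $u$ has probability zero.

\underline{\em Case $j=1$}. Under $\qQ$, draw $(Y_i,Z_i)$ from $V_{Y|U}(y|U_i)T_{U_i}(z|y)$. This rule does not involve $M_1$, so $\qQ(\calE^c)\le e^{-nR_1}$. On $\calG$,
\[ \frac{d\pP}{d\qQ}=\prod_i\frac{V(Y_i|U_i,X_i)}{V_{Y|U}(Y_i|U_i)}=e^{nI_1(P,V)+o(n)}. \]
With (\ref{eq:correct}) this gives $I_1\ge R_1$.

\underline{\em Case $j=12$}. Under $\qQ$, draw $(Y_i,Z_i)$ from $V_Y(y)S(z|X_i)$. Then $Y^n$ is independent of both messages, and $d\pP/d\qQ=e^{nI_{12}+o(n)}$ on $\calG$. Hence $I_{12}\ge R_{12}$.

\underline{\em Case $j=2$}. Here we use only the marginal law of $(M_2,Z^n,Y^n)$. Under $\pP$, given $M_2$ and the past, $(Z_i,Y_i)$ has the law $\zeta_i(z)T_{U_i}(y|z)$. Factor it as $\nu_i(y)T_i'(z|y)$, where $\nu_i=\zeta_iT_{U_i}$. Under $\qQ$, replace $\nu_i$ by $V_Y$. Then $Y^n$ is independent of $M_2$, and by (\ref{eq:net})
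\[ \frac{d\pP}{d\qQ}=\prod_i\frac{\nu_i(Y_i)}{V_Y(Y_i)}\le e^{n\epsilon}\prod_i\frac{(U_iT_{U_i})(Y_i)}{V_Y(Y_i)}. \]
Here $uT_u$ is the p.m.f. obtained by passing the p.m.f. $u$ through $T_u$. It is strictly positive because $u$ and $V_u=ST_u$ are. The last product depends only on the type of $(U^n,Y^n)$. For the types that occur on $\calG$, its normalized logarithm tends to
\[ \sum_{u,y}P(u)V_{Y|U}(y|u)\ln\frac{(uT_u)(y)}{V_Y(y)}\le I_2(P,V), \]
by nonnegativity of divergence. With (\ref{eq:correct}) this gives $I_2\ge R_2-\epsilon$.

Only the case $j=12$ required receiver~1 to decode $M_2$. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:equiv}}
\label{app:equiv}
Fix $W$, and abbreviate $D(V)=D(V\|W|P)$ and $I(V)=I_j(P,V)$. We can write $I(V)=\eE\,D(B\|A)$, where the expectation is over $(U,X)\sim P$ and
\[ (A,B)=(V_{Y|U},V),\quad (V_Y,V),\quad (V_Y,V_{Y|U})\qquad\mbox{for } j=1,\ 12,\ 2 \]
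respectively. Rows of $V$ outside the support of $P$ are set equal to those of $W$. The function $I$ is convex, and $D$ is strictly convex in the remaining rows. Thus $D+\rho I$ has a unique minimizer $V^\rho$. It depends continuously on $\rho\ge0$, and $V^0=W$.

{\bf Admissibility.} The minimizer is strictly positive. Otherwise, moving a fraction $\tau$ of the way toward $W$ would lower $D$ by an amount of order $\tau\ln(1/\tau)$ and raise $I$ by $O(\tau)$. It therefore satisfies the stationarity equations
\begin{equation}
 \ln\frac{V^\rho(y|u,x)}{W(y|x)}=\rho\ln\frac{A(y)}{B(y)}+c(u,x)
\label{eq:stationary}
\end{equation}
on the support of $P$. Let $m$ be the smallest entry of $V^\rho$. The p.m.f.'s $A$ and $B$ are averages of its rows, so the first term on the right is at most $\rho\ln(1/m)$ in absolute value. By normalization, so is $c(u,x)$. It follows that $\ln(1/m)\le\ln(1/w)+2\rho\ln(1/m)$. For $\rho\le\rho_0$ we obtain $m\ge w^2$ and
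\[ |\ln(V^\rho/W)|\le4\rho\ln(1/w)\le\delta . \]
By separation, $V^\rho$ is $j$-admissible for all $\rho\le\rho_0$.

{\bf Divergence at $\rho_0$.} Let $V=V^{\rho_0}$, $\tau=\rho_0w^2/8$ and $V'=V+\tau(A-B)$. This is a test channel, since $\tau\le m$. Passing from $V$ to $V'$ keeps $A$ and replaces $B$ by $(1-\tau)B+\tau A$. Hence $I(V')\le(1-\tau)I(V)$. The $\chi^2$ bound on divergence and Pinsker's inequality give
\[ D(V')\le\frac1w\,\eE\|V'-W\|_1^2\le\frac4w\bigl[D(V)+\tau^2I(V)\bigr]. \]
Minimality of $V$ implies $\rho_0\tau I(V)\le D(V')$. Since $4\tau/w\le\rho_0/2$, we conclude that
\begin{equation}
 D(V^{\rho_0})\ge\kappa\,I(V^{\rho_0}).
\label{eq:slope}
\end{equation}

{\bf The equivalences.} Assume (i). If $D(V^{\rho_0})<\alpha_j(W)$, then $I(V^{\rho_0})\ge R_j$, and (\ref{eq:slope}) contradicts $\alpha_j(W)<\kappa R_j$. So there is a smallest $\rho\in(0,\rho_0]$ with $D(V^\rho)=\alpha_j(W)$. By (i) and continuity, $I(V^\rho)\ge R_j$. As $V^\rho$ minimizes $D+\rho I$,
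\begin{equation}
 D(V)+\rho\,[I(V)-R_j]\ge\alpha_j(W)\qquad\mbox{for every } V .
\label{eq:linear}
\end{equation}
This holds for every $W$, with $\rho$ depending on $W$. It gives (iii) directly. It gives (ii) by Lemma~\ref{lem:least}, because $\rho t\le\rho_0|t|^+$.

Statement (iii) clearly implies (i). By Lemma~\ref{lem:least}, statement (ii) implies $D(V)\ge\alpha_j(W)$ whenever $I(V)<R_j$, so it also implies (i). \hfill$\Box$

\section{Proof of Corollary~\ref{cor:known}}
\label{app:known}
{\bf Separation.} Let $T_1$ be a channel from $\calY_1$ to itself that has strictly positive entries and is close to the identity. Then $T_1$ is invertible, and $T_2=T_1^{-1}T$ is a strictly positive channel. Put $S=W_1T_1$, so that $W_2=ST_2$. The matrix $S$ has independent rows, and so does any $W'$ near $W_1$. Write $H^+=H^{\mathsf T}(HH^{\mathsf T})^{-1}$ for the right inverse of such a matrix $H$. Then
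\begin{align*}
 W'\,[\,T_1+W'^+(S-W'T_1)\,]&=S &&\mbox{for $W'$ near $W_1$},\\
 S\,[\,T_2+S^+(W'-W_2)\,]&=W' &&\mbox{for $W'$ near $W_2$}.
\end{align*}
The bracketed matrices have unit row sums, and they are positive when $W'$ is close enough. Thus the two singleton classes are separated.

{\bf The exponents are small.} Let $\calR(\alpha)$ be the closure of (\ref{eq:known}) without the cardinality bound. Let $\calC'(\alpha)\supseteq\calC(\alpha)$ be the private-message region. Fix $0<\alpha_0<\frac12\kappa\min_kR_k^0$ and put $\bar\alpha_k=\min(\alpha_k,\alpha_0)$. Take $\calN$ small enough that $R_k>R_k^0/2$ on it.

By Prop.~\ref{prop:converse} and Lemma~\ref{lem:equiv} for $j=1,2$, we have $\calC'(\alpha)\cap\calN\subseteq\calR(\bar\alpha)$. Also $\calR(\alpha)\subseteq\calR(\bar\alpha)$. For a point of $\calR(\bar\alpha)\cap\calN$, taking $V=W_k$ in (\ref{eq:linear}) shows that
\[ (R_1+\bar\alpha_1/\rho_0,\ R_2+\bar\alpha_2/\rho_0) \]
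lies in the capacity region. That region is closed and $(R_1^0,R_2^0)$ is Pareto optimal. After shrinking $\calN$, this forces $\bar\alpha_k<\alpha_0$ for both $k$. Hence either $\alpha=\bar\alpha$, or none of $\calC(\alpha)$, $\calC'(\alpha)$ and $\calR(\alpha)$ meets $\calN$. Assume the former.

{\bf The sum constraint is inactive.} For some $\gamma\in(0,1)$, the channel $T$ is a mixture in which a constant channel has weight $\gamma$. Hence $I(U;Y_2)\le(1-\gamma)I(U;Y_1)$ under the true channels. If $R_k\le r_k(P)$ for both $k$, it follows that
\[ I_{12}(P,W_1)\ge R_1+R_2+\gamma R_2 . \]
Write $I_{12}=H(Y)-H(Y|U,X)$. By Pinsker's inequality and uniform continuity of entropy on $\calY_1$, the difference $I_{12}(P,W_1)-r_{12}(P)$ tends to zero with $\alpha_0$, uniformly in $\calU$ and $P$. If $\alpha_0$ was chosen small enough, then $R_1+R_2\le r_{12}(P)$. Prop.~\ref{prop:main} now gives $\calR(\alpha)\cap\calN\subseteq\calC(\alpha)$, so the three regions agree on $\calN$.

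{\bf Cardinality.} Fix the multipliers $\rho$ in (\ref{eq:linear}) and the minimizers $V^\rho$, for $j=1$ and $j=2$. We reweight the letters of $\calU$ while keeping each $P(\cdot|u)$. We preserve the output law $V_Y^\rho$ for $j=2$ and the two values of $D+\rho I$. With that output law held fixed, these are $|\calY_2|+1$ linear constraints on the weights. By Carath\'eodory's theorem, $|\calY_2|+2$ letters suffice. Equations (\ref{eq:stationary}) still hold, so by convexity both test channels are still minimizers. Thus (\ref{eq:linear}) persists, and it implies $R_k\le r_k(P)$. \hfill$\Box$

\section{Proof of Proposition~\ref{prop:gauss}}
\label{app:gauss}
{\bf Preliminaries.} Extend $c_1$ and $c_2$ to all $s\ge0$ by their formulas. For $\mu$ near $\mu_0$, the derivative of $c_1+\mu c_2$ changes sign exactly once. The second derivative of $c_1+\mu_0c_2$ is negative at its maximizer $s_0$. Fix a compact interval $\calS\subset(0,\Omega)$ that contains $s_0$ in its interior and on which this second derivative is negative.

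Put $\theta_k^0=(1,1,N_k)$. In (\ref{eq:rG}) substitute $\alpha_k=\tau^2$ and $\theta=\theta_k^0+\tau\phi$. For $s\in\calS$, both $d_k/\tau^2$ and $(I_k-c_k)/\tau$ extend smoothly to $\tau=0$. There the problem is to minimize a nonzero linear form in $\phi$ over an ellipsoid. Its minimizer is unique and nondegenerate, and its value is $-\sqrt2\,\sigma_k(s)$. By the implicit function theorem, the minimizer $\theta_k(s,\alpha_k)$ and the value $r_k(s,\alpha_k)$ are smooth functions of $(s,\tau)$ for $s\in\calS$ and small $\tau\ge0$. Moreover, $\partial r_k/\partial\tau$ is bounded above by a negative constant there.

We first prove the proposition for $\alpha_1,\alpha_2\le\alpha_0$, where $\alpha_0$ and $\calN$ are sufficiently small. Note that (\ref{eq:gauss}) implies $R_k\le c_k(s)$ for both $k$, which forces $s$ to be close to $s_0$.

{\bf Achievability.} Draw the cloud centers uniformly from the sphere of radius $\sqrt{n(\Omega-s)}$. For each center $\bu$, draw its satellites $\mathbf s$ uniformly from the sphere of radius $\sqrt{ns}$ in $\bu^\perp$, and send $\bu+\mathbf s$. Both receivers choose the center whose squared cosine with $\by$ is largest. Receiver~1 then chooses the satellite whose squared cosine with the projection of $\by$ on $\bu^\perp$ is largest.

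For the transmitted pair, write $\by=b\bu+a\mathbf s+\mathbf w$, with $\mathbf w$ orthogonal to $\bu$ and $\mathbf s$ and $\|\mathbf w\|^2=nv$. The variables $a$ and $b$ are Gaussian, $v$ is a scaled chi-square variable, and the three are independent. So at receiver $k$, the triple $\theta$ satisfies a large deviation principle with rate function $d_k$. The two squared cosines are $1-e^{-2I_2}$ and $1-e^{-2I_1}$.

In dimension $n$ or $n-1$, a uniform direction has squared cosine at least $c$ with a fixed vector with probability at most $n(1-c)^{(n-4)/2}$. By the union bound and Varadhan's lemma \cite{DZ}, the stage that decodes $M_j$ at receiver $k$ has exponent at least
\begin{equation}
 \inf_\theta\,\bigl[d_k(\theta,s)+|I_j(\theta,s)-R_j|^+\bigr].
\label{eq:Gexp}
\end{equation}
For $(k,j)=(1,2)$ this exceeds $\alpha_0$, because $I_2(\theta_1^0,s_0)>c_2(s_0)$. For $j=k$, suppose that $d=d_k(\theta,s)<\alpha_k$. Then (\ref{eq:gauss}) gives
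\[ I_k-R_k\ge r_k(s,d)-r_k(s,\alpha_k)\ge c'\bigl(\sqrt{\alpha_k}-\sqrt d\bigr)\ge\alpha_k-d \]
for a constant $c'>0$, provided that $2\sqrt{\alpha_0}\le c'$. Thus (\ref{eq:Gexp}) is at least $\alpha_k$. By Markov's inequality one codebook serves both receivers.

{\bf A random basis.} For the converse, consider codes that achieve $(R_1,R_2)\in\calN$ for $\alpha$, possibly with private messages. By appending one coordinate and renaming the length, we may assume that the codeword $\bX$ always has energy exactly $n\Omega$.

Let $\be=(e_1,\dots,e_n)$ be a uniformly random orthonormal basis, independent of the messages and known to the receivers. Put $X_i=\langle e_i,\bX\rangle$. Since the noise is isotropic, we may treat $X_1,\dots,X_n$ as the channel inputs. Let $N_0=(N_1+N_2)/2$, and let $Z_i$ be $X_i$ plus independent Gaussian noise of variance $N_0$. Define
\begin{gather*}
 \calF_i=\sigma(M_2,e_1,Z_1,\dots,e_i,Z_i),\qquad \hat X_i=\eE[X_i|\calF_{i-1},e_i],\qquad \xi_i=X_i-\hat X_i,\\
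 s_i=\eE[\xi_i^2|\calF_{i-1}],\qquad p_i=\eE[X_i^2|\calF_{i-1}].
\end{gather*}
Then $\eE[\hat X_i^2|\calF_{i-1}]=p_i-s_i$. The fourth moments of $X_i$ and $\hat X_i$ are at most $3\Omega^2$. Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else.

\begin{lemma}
As $n\to\infty$, $\eE|p_J-\Omega|\to0$. Moreover, let $a(\cdot)$ and $v(\cdot)$ be measurable functions with values in a compact subset of $(0,\infty)$, and let $G$ be an independent standard normal variable. With $a=a(s_i)$ and $v=v(s_i)$ in the $i$th terms,
\[ \frac1n\sum_{i=1}^nh\bigl(a\xi_i+\sqrt v\,G\,\big|\,\calF_{i-1},e_i\bigr)\ge\frac1n\sum_{i=1}^n\eE\Bigl[\frac12\ln2\pi e(a^2s_i+v)\Bigr]-o(1). \]
\label{lem:clt}
\end{lemma}
The lemma is proved in Appendix~\ref{app:clt}.

{\bf Test channels.} Fix $0<\alpha_k'<\alpha_k$. Put $\theta_k(s)=\theta_k(s,\alpha_k')$ for $s\in\calS$, and $\theta_k(s)=\theta_k^0$ otherwise. At time $i$, with $(a_k,b_k,v_k)=\theta_k(s_i)$, let
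\[ \tilde Y_{k,i}=b_k\hat X_i+a_k\xi_i+\sqrt{v_k}\,G_{k,i}, \]
where $G_{k,i}$ is standard normal and independent of the messages, the basis and the past. For small $\alpha_0$ we have $v_1/a_1^2<N_0<v_2/a_2^2$. We may therefore use the following two couplings, in which $G_i'$ is a further independent standard normal variable:
\begin{align}
 Z_i&=\hat X_i+(\tilde Y_{1,i}-b_1\hat X_i)/a_1+\sqrt{N_0-v_1/a_1^2}\;G_i' &&\mbox{for } k=1,\label{eq:couple1}\\
 \tilde Y_{2,i}&=b_2\hat X_i+a_2(Z_i-\hat X_i)+\sqrt{v_2-a_2^2N_0}\;G_i' &&\mbox{for } k=2.\label{eq:couple2}
\end{align}
Under either coupling, $(M_1,M_2,\be,Z^n)$ has its original law.

Fix $k$ and drop it from the notation. As in Appendix~\ref{app:converse}, compare with the law in which $\tilde Y_i$ is the output of the true channel and the conditional law of $Z_i$ is unchanged. The log-likelihood ratio is $\sum_i\ell_i$, where
\[ \ell_i=\frac{(A_i+\sqrt v\,G_i)^2}{2N}-\frac{G_i^2}2-\frac12\ln\frac vN,\qquad A_i=(b-1)\hat X_i+(a-1)\xi_i . \]
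Put $B_i=A_i+(a-1)(Z_i-X_i)$, which is $\calF_i$-measurable. The two sequences
\[ \ell_i-\frac{A_i^2+v}{2N}+\frac12+\frac12\ln\frac vN\qquad\mbox{and}\qquad B_i^2-A_i^2-(a-1)^2N_0 \]
are martingale differences for the filtration generated by the messages, the basis and the noises. The sequence
\[ B_i^2-(b-1)^2(p_i-s_i)-(a-1)^2(s_i+N_0) \]
is a martingale difference for $(\calF_i)$. All three have bounded second moments, so their averages tend to zero in probability. Together with $\eE|p_J-\Omega|\to0$, this shows that
\[ \frac1n\sum_i\bigl[\ell_i-d_k(\theta_k(s_i),s_i)\bigr]\to0\quad\mbox{in probability}. \]
Each $d_k(\theta_k(s_i),s_i)$ is at most $\alpha_k'$. Hence, for any $\alpha''\in(\alpha_k',\alpha_k)$, decoder $k$ applied to $\tilde Y_k^n$ errs with probability at most $o(1)+e^{n\alpha''}P_{e,k}$. This tends to zero.

{\bf Information bounds.} We apply Fano's inequality. By (\ref{eq:couple1}), $Z_i$ adds no information on $M_1$ to $(M_2,\be,Z^{i-1},\tilde Y_1^i)$. Thus
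\begin{align*}
 nR_1(1-o(1))&\le I(M_1;\tilde Y_1^n,Z^n|M_2,\be)=\sum_iI(M_1;\tilde Y_{1,i}|M_2,\be,Z^{i-1},\tilde Y_1^{i-1})\\
 &\le\sum_i\Bigl[h(\tilde Y_{1,i}-b_1\hat X_i|\calF_{i-1})-\eE\,\tfrac12\ln2\pi ev_1\Bigr]\le n\,\eE\,g_1(s_J),
\end{align*}
where $g_1(s)=I_1(\theta_1(s),s)$. The last step is the Gaussian bound on entropy.

For receiver~2, let $\omega^*>0$ be any constant and write $\omega(s)=\omega(\theta_2(s),s)$. We have $\eE[\tilde Y_{2,i}^2|\calF_{i-1}]=\omega(s_i)+b_2^2(p_i-\Omega)$, so
\[ \frac1nh(\tilde Y_2^n|\be)\le\frac12\ln2\pi\omega^*+\frac{\eE\,\omega(s_J)}{2\omega^*}+o(1). \]
By (\ref{eq:couple2}), $\tilde Y_2^{i-1}$ is a function of $\calF_{i-1}$ and independent noise. Given $e_1,\dots,e_i$, the later basis vectors are independent of all other variables up to time $i$. Therefore
\[ h(\tilde Y_2^n|M_2,\be)\ge\sum_ih(\tilde Y_{2,i}|M_2,\be,Z^{i-1},\tilde Y_2^{i-1})=\sum_ih(\tilde Y_{2,i}|\calF_{i-1},e_i). \]
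Fano's inequality and Lemma~\ref{lem:clt} give $R_2\le\eE\,g_2(s_J)+o(1)$, where
\[ g_2(s)=\frac12\ln\frac{\omega^*}{a_2(s)^2s+v_2(s)}+\frac12\Bigl(\frac{\omega(s)}{\omega^*}-1\Bigr). \]

{\bf Choice of the power split.} The function $r_1(\cdot,\alpha_1')$ is close to the increasing function $c_1$ on $\calS$. So there is $s^*$ near $s_0$ with $r_1(s^*,\alpha_1')=R_1$. Take $\omega^*=\omega(s^*)$. Then $g_k(s^*)=r_k(s^*,\alpha_k')$ for both $k$.

As $\alpha_0\to0$, each $g_k$ tends to $c_k$ in $C^2(\calS)$, and uniformly off $\calS$. Hence $\mu=-g_1'(s^*)/g_2'(s^*)$ is close to $\mu_0$. On $\calS$, the function $g_1+\mu g_2$ is concave and stationary at $s^*$. Off $\calS$ it is smaller than at $s^*$, because $c_1+\mu c_2$ is unimodal and its values at the endpoints of $\calS$ stay a fixed amount below its maximum. Thus $s^*$ maximizes $g_1+\mu g_2$ over $[0,\infty)$.

The variable $s_J$ has the same law under both couplings. Adding the two information bounds gives
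\[ R_1+\mu R_2\le g_1(s^*)+\mu g_2(s^*)=R_1+\mu\,r_2(s^*,\alpha_2'). \]
So $R_2\le r_2(s^*,\alpha_2')$. Letting $\alpha_k'\uparrow\alpha_k$ proves (\ref{eq:gauss}). By continuity, (\ref{eq:gauss}) also holds for limits of achievable pairs.

{\bf Large exponents.} Keep $\alpha_0$ fixed. Since $r_k(s_0,\alpha_0)<c_k(s_0)$, we can shrink $\calN$ so that (\ref{eq:gauss}) fails on $\calN$ whenever some $\alpha_k\ge\alpha_0$. Such a target is not achievable on $\calN$ either, as one sees by applying the converse to the exponents $\min(\alpha_k,\alpha_0)$. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:clt}}
\label{app:clt}
Let $H_i$ be the orthogonal complement of $e_1,\dots,e_{i-1}$. Its dimension is $n_i=n-i+1$. Given $\calF_{i-1}$ and $\bX$, the vector $e_i$ is uniform on the unit sphere of $H_i$. Let $\bX_i$ be the projection of $\bX$ on $H_i$. Let $\mathbf m_i$ and $\Sigma_i$ be its conditional mean and covariance given $\calF_{i-1}$, and put $\bD_i=\bX_i-\mathbf m_i$. Then
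\[ \xi_i=\langle e_i,\bD_i\rangle,\qquad s_i=\frac{\tr\Sigma_i}{n_i},\qquad p_i=s_i+\frac{\|\mathbf m_i\|^2}{n_i}. \]
The variable $\|\bX_i\|^2/n_i$ is a scaled beta variable with mean $\Omega$ and variance at most $2\Omega^2/n_i$. Its conditional mean is $p_i$. Since $n_J\to\infty$ in probability, both $\|\bX_J\|^2/n_J$ and $p_J$ tend to $\Omega$ in mean. This proves the first claim.

{\bf The conditional covariance is spread out.} The total conditional variance of $\bX$ is at most $n\Omega$ initially. Given $\calF_{i-1}$ and $e_i$, observing $Z_i$ lowers it on average by at least the gain of the best linear estimator. This gain is at least
\[ \frac{\|\Sigma_ie_i\|^2}{\langle e_i,\Sigma_ie_i\rangle+N_0}. \]
So this ratio has mean at most $\Omega$ at the index $J$. Its denominator has mean at most $\Omega+N_0$. By the Cauchy-Schwarz inequality, $\eE\|\Sigma_Je_J\|\le\sqrt{\Omega(\Omega+N_0)}$.

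For a fixed $\Sigma$ and a uniform unit vector $e$ in dimension $d$, we have $\eE\|\Sigma e\|^2=\tr\Sigma^2/d$ and $\eE\|\Sigma e\|^4\le3(\tr\Sigma^2/d)^2$. H\"older's inequality gives $\eE\|\Sigma e\|\ge(\tr\Sigma^2/(3d))^{1/2}$. Thus $(\tr\Sigma_J^2/n_J)^{1/2}$ is bounded in mean, and
\begin{equation}
 \tr\Sigma_J^2/n_J^2\to0\quad\mbox{in probability}.
\label{eq:spread}
\end{equation}

{\bf Gaussian projections.} Drop the index $J$ from $\bD$, $\mathbf m$, $\Sigma$ and $s$. Let $\bD'$ be a conditionally independent copy of $\bD$ given $J$ and $\calF_{J-1}$. The conditional second moment of $\langle\bD,\bD'\rangle$ is $\tr\Sigma^2$. That of $\langle\mathbf m,\bD\rangle$ is at most $\|\mathbf m\|^2(\tr\Sigma^2)^{1/2}$. By (\ref{eq:spread}), both inner products are $o(n_J)$ in probability. Expanding $\|\bX_J\|^2=\|\mathbf m+\bD\|^2$, we obtain
\[ \frac{\|\bD\|^2}{n_J}-s\to0\quad\mbox{and}\quad\frac{\|\bD-\bD'\|^2}{n_J}-2s\to0\quad\mbox{in probability}. \]

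For a uniform unit vector $e$ in dimension $d$, the characteristic function of $\langle e,\bx\rangle$ at $t$ depends only on $t^2\|\bx\|^2/d$. It differs from $\exp\{-t^2\|\bx\|^2/(2d)\}$ by $o(1)$ as $d\to\infty$, uniformly on bounded sets of that argument. Let $\varphi$ be the conditional characteristic function of $\xi_J$ given $(J,\calF_{J-1},e_J)$. Averaging over $e_J$, and applying this fact to $\bD$ and to $\bD-\bD'$, shows that the conditional means of $\varphi(t)$ and $|\varphi(t)|^2$ differ from $e^{-st^2/2}$ and $e^{-st^2}$ by $o(1)$ in probability. Hence
\begin{equation}
 \eE\,|\varphi(t)-e^{-st^2/2}|^2\to0\qquad\mbox{for every } t .
\label{eq:cf}
\end{equation}

{\bf Entropy.} Let $f$ be the conditional density of $a\xi_J+\sqrt v\,G$, and let $g$ be the centered Gaussian density of variance $a^2s+v$. By Fourier inversion,
\[ \|f-g\|_\infty\le C\int|\varphi(t)-e^{-st^2/2}|\,e^{-ct^2}dt \]
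for constants $C,c>0$. By (\ref{eq:cf}) the right side tends to zero in mean.

Both densities are bounded by a constant $f_0$, and $h(f)+\ln f_0=\int f\ln(f_0/f)$. The integrand is nonnegative and is a uniformly continuous function of $f\in[0,f_0]$. Restricting the integral to a large bounded interval therefore gives a lower bound that is continuous in the supremum norm. For $g$, the restriction loses arbitrarily little, uniformly over bounded $s$. Since $\eE s\le\Omega$, it follows that $|h(g)-h(f)|^+\to0$ in probability. This variable is at most $h(g)+\ln f_0=O(1+\ln(1+s))$, which is uniformly integrable. The convergence thus holds in mean, and this is the second claim. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Cover72} T.~M. Cover, ``Broadcast Channels,'' {\em IEEE Trans. Information Theory}, Vol.~18, No.~1, 1972.

\bibitem{Bergmans74} P.~P. Bergmans, ``A Simple Converse for Broadcast Channels with Additive White Gaussian Noise,'' {\em IEEE Trans. Information Theory}, Vol.~20, No.~2, 1974.

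\bibitem{Gallager74} R.~G. Gallager, ``Capacity and Coding for Degraded Broadcast Channels,'' {\em Problemy Peredachi Informatsii}, Vol.~10, No.~3, 1974.

\bibitem{Shannon59} C.~E. Shannon, ``Probability of Error for Optimal Codes in a Gaussian Channel,'' {\em Bell System Technical Journal}, Vol.~38, No.~3, 1959.

\bibitem{CK} I. Csisz\'ar and J. K\"orner, {\em Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed., Cambridge University Press, 2011.

\bibitem{KS80} J. K\"orner and A. Sgarro, ``Universally Attainable Error Exponents for Broadcast Channels with Degraded Message Sets,'' {\em IEEE Trans. Information Theory}, Vol.~26, No.~6, 1980.

\bibitem{KM11} Y. Kaspi and N. Merhav, ``Error Exponents for Broadcast Channels with Degraded Message Sets,'' {\em IEEE Trans. Information Theory}, Vol.~57, No.~1, 2011.

\bibitem{AM18} R. Averbuch and N. Merhav, ``Exact Random Coding Exponents and Universal Decoders for the Asymmetric Broadcast Channel,'' {\em IEEE Trans. Information Theory}, Vol.~64, No.~7, 2018.

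\bibitem{WPA08} L. Weng, S.~S. Pradhan and A. Anastasopoulos, ``Error Exponent Regions for Gaussian Broadcast and Multiple-Access Channels,'' {\em IEEE Trans. Information Theory}, Vol.~54, No.~7, 2008.

\bibitem{HHH08} E.~A. Haroutunian, M.~E. Haroutunian and A.~N. Harutyunyan, ``Reliability Criteria in Information Theory and in Statistical Hypothesis Testing,'' {\em Foundations and Trends in Communications and Information Theory}, Vol.~4, 2008.

\bibitem{Oohama15} Y. Oohama, ``Strong Converse Exponent for Degraded Broadcast Channels at Rates Outside the Capacity Region,'' {\em Proc. ISIT}, 2015.

\bibitem{LHV20} J. Liu, R. van Handel and S. Verd\'u, ``Second-Order Converses via Reverse Hypercontractivity,'' {\em Mathematical Statistics and Learning}, Vol.~2, 2020.

\bibitem{Moulin} P. Moulin, ``A Neyman-Pearson Approach to Universal Erasure and List Decoding,'' arXiv preprint, Jan.~2008; {\em IEEE Trans. Information Theory}, Vol.~55, No.~10, 2009.

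\bibitem{KW12} B.~G. Kelly and A.~B. Wagner, ``Reliability in Source Coding with Side Information,'' {\em IEEE Trans. Information Theory}, Vol.~58, No.~8, 2012.

\bibitem{WLSSV09} H. Weingarten, T. Liu, S. Shamai, Y. Steinberg and P. Viswanath, ``The Capacity Region of the Degraded Multiple-Input Multiple-Output Compound Broadcast Channel,'' {\em IEEE Trans. Information Theory}, Vol.~55, No.~11, 2009.

\bibitem{GN22} A. Gohari and C. Nair, ``Outer Bounds for Multiuser Settings: The Auxiliary Receiver Approach,'' {\em IEEE Trans. Information Theory}, Vol.~68, No.~2, 2022.

\bibitem{Nak19} B. Nakibo\u{g}lu, ``The Sphere Packing Bound for DSPCs with Feedback \`a la Augustin,'' {\em IEEE Trans. Communications}, Vol.~67, No.~11, 2019.

\bibitem{Yu24} L. Yu, ``Exact Exponents for Concentration and Isoperimetry in Product Polish Spaces,'' {\em IEEE Trans. Information Theory}, Vol.~70, 2024.

\bibitem{DF84} P. Diaconis and D. Freedman, ``Asymptotics of Graphical Projection Pursuit,'' {\em Annals of Statistics}, Vol.~12, No.~3, 1984.

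\bibitem{RP19} G. Reeves and H.~D. Pfister, ``The Replica-Symmetric Prediction for Random Linear Estimation with Gaussian Matrices Is Exact,'' {\em IEEE Trans. Information Theory}, Vol.~65, No.~4, 2019.

\bibitem{TSSD23} D. Tuninetti, P. Sheldon, B. Smida and N. Devroye, ``On Second Order Rate Regions for the Static Scalar Gaussian Broadcast Channel,'' {\em IEEE J. Selected Areas in Communications}, Vol.~41, No.~7, 2023.

\bibitem{DZ} A. Dembo and O. Zeitouni, {\em Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\end{thebibliography}
\end{document}
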